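# Shape invariant Klein–Gordon equations: a classification and a new exactly solvable family

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all (1+1) dimensional Klein–Gordon equations with a non-vanishing electric field that are shape invariant under a first order intertwining operator, for analytic potentials that are polynomial in the translated parameter. No ansatz is made for the superpotential. On the whole line there are the tanh, exponential and linear families, which contain the models of Jana and Roy, and exactly one more. In the new family the scalar and vector potentials are smooth, localized and not proportional, and all bound states are obtained in closed form. For a complex coupling constant we give a necessary and sufficient condition for the energies to be real. We also show that a self-similar chain of massive Klein–Gordon equations cannot carry an electric field.

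## 1. Introduction

Exact solutions of the Klein–Gordon (KG) equation allow the binding of particles and antiparticles by strong fields to be followed without approximation. Jana and Roy [1] took proportional potentials $V=V_0f$, $S=S_0f$ and used shape invariance [2,3] to solve the cases $f=\tanh x$, $-e^{-x}$ and $x/2$. In the first two cases they selected the admissible levels numerically. They obtained non-Hermitian models from a complex shift of $x$, leaving complex couplings aside, and they asked about self-similar potentials. Later work has treated further shape invariant effective potentials [4,5] and has listed vector potentials that lead to hypergeometric or confluent Heun equations [6]. Darboux transformations that keep the potentials energy independent have also been constructed [7,8]. To our knowledge, however, there is no KG counterpart of the Infeld–Hull classification [9,10].

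Our aim is to give such a classification (Theorems 1 and 2) and to solve the new family that it produces on the line (Theorem 3). We then take up complex couplings (Theorem 4) and self-similarity (Theorem 5). The new family uses a coordinate found by Milson [11] in his extension of the Natanzon potentials [12]. In the Schrödinger equation, Natanzon potentials are in general not shape invariant [13]. A related use of a deformed coordinate, for a position dependent mass, appears in [14].

## 2. Real scalar and vector potentials

### 2.1 Partner equations

Recall that two Schrödinger potentials $W^2\mp W'$ are intertwined by $d/dx+W$. They are shape invariant if they differ only by a change of parameters and a constant. If this construction is applied to the KG equation at a frozen energy, the partner need not be a KG equation with energy independent potentials. We shall require that it is.

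We write the stationary equation as
$$\psi''=U\psi,\qquad U=\mu(x)-(E-V(x))^2,\qquad \mu=(m+S)^2. \tag{1}$$
For the classification, $V$ and $\mu$ are real analytic functions on an interval $I$, and $\mu$ need not be positive. We call $(\tilde V,\tilde\mu)$ a *partner* of $(V,\mu)$ if an operator
$$\mathcal A=c(x)\frac{d}{dx}+s(x)E+G(x) \tag{2}$$
maps solutions of $\psi''=U\psi$ to solutions of $\tilde\psi''=\tilde U\tilde\psi$ for every $E$. Here $c,s,G$ are real analytic and $c$ has no zeros. Since $E$ represents a time derivative, (2) is of first order in space and time. Darboux operators for such equations were studied in [7,8]. We need the following normal form.

**Lemma 1.** *After multiplying $\mathcal A$ by a constant, $c=\cos\theta$ and $s=\sin\theta$ with $|\theta(x)|<\pi/2$. Put $W=G+c'/2+sE$ and $\Sigma=cc''/2-c'^2/4$. The intertwining property is then equivalent to*
$$c^2U=W^2-cW'-P+\Sigma,\qquad c^2\tilde U=W^2+cW'-P+\Sigma, \tag{3}$$
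*where $P=(E-a)^2-b$ with real constants $a,b$.*

*Proof.* Let $h=W-c'/2$, so that $\mathcal A\psi=c\psi'+h\psi$. For a solution of (1) we have $(\mathcal A\psi)''-\tilde U\mathcal A\psi=C_1\psi'+C_2\psi$, where
$$C_1=2W'+c(U-\tilde U),\qquad C_2=h''+2c'U+cU'+h(U-\tilde U).$$
Define $P=h(c'+h)-c(h'+cU)$, which is the first equation in (3). Differentiation gives $P'=hC_1-cC_2$. Hence $C_1=C_2=0$ is equivalent to $C_1=0$, $P'=0$. The coefficient of $E^2$ in $P$ is $c^2+s^2$. It is therefore a positive constant, which we scale to 1. ∎

Define $K(x)$ by $W=(E-a)s+Kc^2$. Then (3) reads, with upper signs for $U$,
$$U,\ \tilde U=-(E-a)^2+2(E-a)\Big(Ks\mp\frac{\theta'}2\Big)+K^2c^2+\frac{b+\Sigma}{c^2}\mp\frac{(Kc^2)'}{c}.$$
Introduce
$$\delta=\tilde V-V,\qquad \hat V=\tfrac12(\tilde V+V),\qquad \nu=\tfrac12(\tilde\mu-\mu),\qquad \hat\mu=\tfrac12(\tilde\mu+\mu).$$
Completing the square in $E$ shows that (3) is equivalent to
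$$\delta=\theta',\qquad \hat V=a+K\sin\theta,\qquad \nu=(K\cos\theta)', \tag{4}$$
$$\hat\mu-K^2=\Big(b-\frac{\delta^2}{4}\Big)\sec^2\theta-\frac{\delta'}2\tan\theta. \tag{5}$$
For $Z=Ke^{i\theta}$ and $Y=\nu+i\hat V'$, Eq. (4) gives
$$Z'=Y,\qquad K\delta=\operatorname{Im}(Ye^{-i\theta}). \tag{6}$$
Finally, $\Sigma=c^{3/2}(c^{1/2})''$. The substitution $dy=dx/c$, $\psi=c^{1/2}\phi$ therefore turns (1) into
$$\phi_{yy}=(W^2-W_y-P)\phi. \tag{7}$$

### 2.2 The classification

Let $V(x;t)$ and $\mu(x;t)$ be polynomials in a parameter $t$, of any degree, with real analytic coefficients. We call this family *shape invariant* if the member $t+1$ is a partner of the member $t$ for all $t$ in some unbounded real set. Nothing is assumed about the dependence of $\mathcal A$ on $t$. If $V'\equiv0$, Eq. (1) is an ordinary Schrödinger equation, so we leave that situation aside. We first describe three kinds of families.

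**Case 1.** The vector potential is non-constant and independent of $t$, and
$$\begin{aligned}V'&=p_2V^2+p_1V+p_0,\\ \mu&=(1+\omega_0^2-p_2\omega_0)V^2+l_1V+l_0+t\,[2\omega_0+p_2(t-1)]\,V',\end{aligned} \tag{8}$$
with real constants and $(\omega_0,p_2)\ne(0,0)$.

Put $\omega=\omega_0+p_2t$. Then $\nu=\omega V'$, and $\hat\mu$ is quadratic in $V$ with leading coefficient $1+\omega^2$. For $\omega\neq0$, Eqs. (4) and (5) hold with $\cot\theta=\omega$, $K=(V-a)/\sin\theta$ and suitable $a,b$. The three models of [1] are the members $t=0$ of such families, with $1+\omega_0^2-p_2\omega_0=S_0^2/V_0^2$.

**Case 2.** Let $f,g,s$ be real functions of $y$, with $s$ non-constant and $|s|<1$, such that
$$f^2-f_y=r_1,\qquad fg-g_y=r_2,\qquad fs-s_y=r_3 \tag{9}$$
are constants. Define $x$ by $dx=\sqrt{1-s^2}\,dy$ and put
$$\begin{gathered}W=tf+g+Es,\qquad P=E^2+r_1t^2+2r_2t+2r_3tE+r_4E+r_5,\\ U=\frac{W^2-W_y-P+\Sigma}{1-s^2},\qquad \Sigma=-\frac{s_y^2+ss_{yy}}{2(1-s^2)}-\frac{5s^2s_y^2}{4(1-s^2)^2}.\end{gathered} \tag{10}$$
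This $\Sigma$ is that of Lemma 1, written in the variable $y$. The coefficient of $E^2$ in $U$ is $-1$, so (10) is a KG equation with energy independent potentials. Shape invariance follows from Lemma 1 and the identity
$$\begin{aligned}&(W^2-W_y)\big|_{t+1}-(W^2+W_y)\big|_t\\&\qquad=(2t+1)(f^2-f_y)+2(fg-g_y)+2E(fs-s_y).\end{aligned} \tag{11}$$
Eqs. (9) are those of Infeld and Hull [9] and have elementary solutions. The new feature is that the parameters of the superpotential are linear in $E$, and the derivative $\partial_EW$ determines the physical coordinate.

**Case 3.** With real constants and $\lambda\gamma\ne0$,
$$V=v_0+\lambda t-\gamma\lambda\cot\lambda x,\qquad \mu=\frac{\lambda^2(t^2-t+\gamma^2)}{\sin^2\lambda x}. \tag{12}$$
Here (4) and (5) hold with
$$\theta=\lambda x+\arctan(\gamma/t),\qquad Z=-\lambda(t+i\gamma)(\cot\lambda x+i),\qquad b=\lambda^2/4,$$
on intervals where $\sin\lambda x\cos\theta\neq0$, with $\theta$ taken modulo $\pi$. As in Case 1, $V$ solves a Riccati equation and $\mu$ is quadratic in $V$, but each step now also shifts $V$ by a constant.

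**Theorem 1.** *Up to translations of $x$ and $t$, every shape invariant family with $V'\not\equiv0$ belongs to Case 1, 2 or 3.*

*Proof.* The functions $\delta,\hat V,\nu,\hat\mu,Y$ are polynomials in $t$, and
$$\hat\mu(t+1)-\hat\mu(t)=\nu(t+1)+\nu(t). \tag{13}$$
Since $\hat V'$ and $V'$ have the same leading coefficient in $t$, we have $Y\not\equiv0$. Eqs. (4)–(6) hold along a sequence $|t|\to\infty$, and we pass to subsequences freely. By analyticity, identities may be derived on any subinterval of $I$.

*Step 1: $\delta\equiv0$ gives Case 1.* In this situation $V$ is independent of $t$ and $\theta$ is independent of $x$. As $V$ is not constant, $\sin\theta\neq0$ and $K=(V-a)/\sin\theta$. Thus $\nu=\omega V'$, where $\omega=\cot\theta$ agrees with a non-zero polynomial in $t$.

Now work modulo the span of $1$ and $V$. Eq. (5) gives $\hat\mu\equiv(1+\omega^2)V^2$ on the sequence, hence for all $t$. By (13),
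$$V'\equiv[\omega(t+1)-\omega(t)]\,V^2.$$
Since $1,V,V^2$ are linearly independent, the bracket is a constant $p_2$. The relations $\mu(0)=\hat\mu(0)-\nu(0)$ and $\mu(t+1)-\mu(t)=2\omega V'$ then give (8).

From now on $\delta\not\equiv0$. Let $Y_d(x)t^d$ be the leading term of $Y$.

*Step 2: $\delta$ is independent of $t$.* By (6), $|\delta|\,|Z|\le|Y|$. Suppose that $\delta$ has positive degree, and take a compact interval on which its leading coefficient has no zeros. There $Z/t^d\to0$ and $(Z/t^d)'\to Y_d$ uniformly. This contradicts $Y_d\not\equiv0$.

Consequently $\hat V=v(x)+t\delta(x)$ and $\theta=\vartheta(x)+\tau_t$, where $\vartheta'=\delta$ and the constants $\tau_t$ are bounded. Passing to a subsequence and adding a constant to $\vartheta$, we may assume $\tau_t\to0$. We work on an interval where $\delta\sin\vartheta\cos\vartheta\ne0$, and denote $d/d\vartheta$ by a dot.

*Step 3: $d\le1$.* By (6), $K/t^d$ tends to a function $K_d$ with $(K_de^{i\vartheta})'=Y_d$. Suppose $d\ge2$. Dividing $a=\hat V-K\sin\theta$ by $t^d$ shows that $K_d\sin\vartheta$ is constant. By (13), $\hat\mu$ has degree at most $d+1<2d$. Dividing (5) by $t^{2d}$ therefore shows that $K_d\cos\vartheta$ is constant. This gives $Y_d=0$, a contradiction.

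We can now write, using (13),
$$Y=Y_0+tY_1,\qquad \nu=\nu_0+t\nu_1,\qquad \hat\mu=\mu_0+2\nu_0t+\nu_1t^2.$$
Let $K_1=\lim K/t$, which may vanish. Then $Y_1=(K_1e^{i\vartheta})'$. The leading orders of (4) and (5) give $K_1\sin\vartheta=\delta-a_1$ and
$$\delta\,\frac{d}{d\vartheta}\big[(\delta-a_1)\cot\vartheta\big]=\frac{(\delta-a_1)^2}{\sin^2\vartheta}+\frac{b_2}{\cos^2\vartheta}, \tag{14}$$
with constants $a_1=\lim a/t$ and $b_2=\lim b/t^2$. We shall use the following consequence.

($*$) *If $\delta^2$ is a rational function of $\xi=e^{2i\vartheta}$, it is finite at $\xi=\infty$.*

Otherwise the algebraic function $\delta$ would behave as $C\xi^\rho$ with $C\ne0$ and $\rho>0$. Since $\cot\vartheta\to i$, the left side of (14) would behave as $-2\rho C^2\xi^{2\rho}$, while the right side is $O(\xi^{2\rho-1})$.

*Step 4: if $\tau_t=0$ infinitely often, we obtain Case 2.* Along this subsequence $\theta$ does not depend on $t$. By (6), (4) and (5), $K$ and $a$ are affine in $t$ and $b$ is at most quadratic. Thus $W=tf+g+Es$ on all of $I$, with $s=\sin\theta$ non-constant, and $P$ is a polynomial in $E$ and $t$.

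Eqs. (3) hold for infinitely many $t$, hence identically. So the right side of (11) equals $P(t+1)-P(t)$, which is independent of $y$. This gives (9) and (10).

*Step 5: otherwise we obtain Case 3.* We may now assume that $\tau_t\ne0$ throughout the sequence. Consider
$$Q=e^{-i\vartheta}(\ddot Z-2i\dot Z)=e^{i\tau_t}(\ddot K+K).$$
Since $\dot Z=Y/\delta$, the function $Q$ is obtained from $Y$ by a linear operator that is independent of $t$. Its kernel is spanned by $\xi'$. In particular $Q$ is affine in $t$.

Suppose first that $Q\equiv0$. Then $Y=(\Lambda_0+t\Lambda_1)\xi'$ with complex constants. From $\delta'=\operatorname{Im}Y_1$ we get $\delta=\operatorname{Im}(\Lambda_1\xi)+\text{const}$, and ($*$) forces $\Lambda_1=0$. Thus $\delta$ is constant and $K$ is bounded in $t$. The terms of order $t$ in (5) show that $\nu_0=\operatorname{Re}(2i\delta\Lambda_0\xi)$ is a multiple of $\sec^2\vartheta$. Hence $\Lambda_0=0$, contradicting $Y\not\equiv0$.

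So there is a point at which $Q$ is a non-zero polynomial in $t$. Its argument is $\tau_t$ modulo $\pi$, and $0\ne\tau_t\to0$. It must therefore have degree one, a real leading coefficient and a non-real root. After a real shift of $t$ it is a real multiple of $\ell=t+i\gamma$ with $\gamma\ne0$, and $\tan\tau_t=\gamma/t$.

At every $x$, the rational function $Q/\ell$ is real for infinitely many real $t$. Its non-real poles occur in conjugate pairs, so it has no pole at $-i\gamma$. Thus $Q$ vanishes at $t=-i\gamma$, which means that
$$Y=\ell\,Y_1+\Lambda\xi'$$
for a complex constant $\Lambda$. Put $\bar\ell=t-i\gamma$ and $u=\tan\vartheta$. Eqs. (6) and (5) become
$$K^2=\frac{\big(\ell\bar\ell K_1+\Lambda e^{i\vartheta}\bar\ell+\bar\Lambda e^{-i\vartheta}\ell\big)^2}{\ell\bar\ell}, \tag{15}$$
$$\hat\mu-K^2=\Big(b-\frac{\delta^2}4\Big)\frac{(1+u^2)(t^2+\gamma^2)}{(t-\gamma u)^2}-\frac{\delta'}{2}\,\frac{tu+\gamma}{t-\gamma u}. \tag{16}$$
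Evaluating (16) at one point shows that $b$ agrees with a real rational function $b(t)$. Then (16) is an identity of rational functions of $t$ for every $x$.

The left side has no real pole. The double pole at $t=\gamma u$ must therefore cancel, which gives
$$\delta^2=4\,b(\gamma u).$$
As $\xi\to\infty$ we have $u\to-i$. By ($*$), $b$ is regular at $-i\gamma$, and by reality also at $i\gamma$. Then (16) shows that $K^2$ is regular at $\ell=0$, and (15) forces $\Lambda=0$.

Now $K^2=(t^2+\gamma^2)K_1^2$, so the left side of (16) is a polynomial of degree at most two. It follows that $b$ has no poles and $b=b_2t^2+b_1t+b_0$. From $Y_0=i\gamma Y_1$ we get
$$\nu_0=-\gamma\delta',\qquad \delta'=\delta\dot\delta=2\gamma(1+u^2)(b_1+2b_2\gamma u).$$
The terms of order $t$ in the expansion of (16) at infinity give $2\nu_0=(1+u^2)(b_1+2b_2\gamma u)$. Combining these,
$$(1+4\gamma^2)(b_1+2b_2\gamma u)=0.$$
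Thus $b_1=b_2=0$, $\delta$ is a constant $\lambda\neq0$, and $\hat\mu=K^2$. After a translation, $\vartheta=\lambda x$. Since $Y=\ell Y_1\not\equiv0$, we have $K_1\not\equiv0$, and (14) gives $K_1=-\lambda/\sin\lambda x$. Hence
$$Y=\frac{\lambda^2(t+i\gamma)}{\sin^2\lambda x},\qquad \hat\mu=\frac{\lambda^2(t^2+\gamma^2)}{\sin^2\lambda x},$$
which is (12). ∎

### 2.3 The new family on the line

Let $\alpha,\beta,j,B,m^2$ be real, with $0<k<1$, where $k=\sqrt{\alpha^2+\beta^2}$. Put
$$z=\sinh y,\qquad s=\alpha\tanh y+\beta\operatorname{sech}y,\qquad R=1+z^2-(\alpha z+\beta)^2.$$
Then $R>0$, and $dx=\sqrt{1-s^2}\,dy=\sqrt R\,dz/(1+z^2)$ integrates to
$$\begin{aligned}x={}&\sqrt{1-\alpha^2}\,\operatorname{arsinh}\frac{(1-\alpha^2)z-\alpha\beta}{\sqrt{1-k^2}}+\alpha\arcsin s\\&+\beta\operatorname{arsinh}\frac{\alpha-\beta z}{\sqrt{(1-k^2)(1+z^2)}}.\end{aligned}$$
This is Milson's coordinate [11], and it maps the real line bijectively onto itself. With $\Sigma$ as in (10), define
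$$\boxed{\begin{aligned}V&=\frac{\beta B-\alpha j+(\alpha B+\beta j)z}{R},\\ \mu&=V^2+\frac{B^2-j^2+\frac14+2jBz+(1+z^2)\big[(1-\alpha^2)m^2+\Sigma\big]}{R}.\end{aligned}} \tag{17}$$

**Theorem 2.** *Up to the unit of length, the origin and orientation of $x$, and the zero of energy, the shape invariant families on $I=\mathbb R$ with $V'\not\equiv0$ are exactly the following:*

1. *the families (8) with $V=V_0\tanh x$, $V_0e^{-x}$ or $V_0x$;*
2. *the family (17), with $j$ replaced by $j-t$.*

*Proof.* Case 3 has real poles. In Case 1, the listed functions are the non-constant solutions of the Riccati equation that exist on the whole line.

In Case 2 we have $dy\ge dx$, so $y$ also covers the line. The global solutions of $f_y=f^2-r_1$ are the constants and, after scaling and translation, $-\tanh y$. For constant $f$, every non-constant solution $s$ of (9) is unbounded. Hence $f=-\tanh y$, $r_1=1$, and
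$$s=\alpha\tanh y+\beta\operatorname{sech}y,\qquad g=(j-\tfrac12)\tanh y+B\operatorname{sech}y,$$
with $r_3=-\alpha$ and $r_2=\frac12-j$.

If $\beta\ne0$, then $|s|$ attains the value $k$, so $k<1$. If $\beta=0$, then $|\alpha|\le1$, and $|\alpha|=1$ would give $x$ a finite range. Thus $0<k<1$ in all cases. We now have
$$\begin{gathered}W=A_E\tanh y+B_E\operatorname{sech}y,\\ A_E=j-t-\tfrac12+\alpha E,\qquad B_E=B+\beta E.\end{gathered} \tag{18}$$
The polynomial $P-A_E^2$ is independent of $t$, with leading term $(1-\alpha^2)E^2$. A shift of $E$, absorbed into $j$ and $B$, brings it to the form $(1-\alpha^2)(E^2-m^2)$. Comparing powers of $E$ in (10) gives (17). The converse was checked in Cases 1 and 2. ∎

From here on $t=0$ and $m>0$. In (17), $V\to0$ and $\mu\to m^2$ exponentially at both ends, whereas the potentials of [1] are steps or are unbounded.

The scalar potential is never proportional to the vector potential. Indeed, $V$ and $\mu$ are rational in $z$, and the two complex zeros of $R$ are simple and different from $\pm i$. At these zeros $V$ has at most simple poles, while the last term of $\Sigma$ gives $\mu$ triple poles. So $\mu$ is not a quadratic polynomial in $V$.

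The potential $S=\sqrt\mu-m$ is real and analytic whenever
$$(1-\alpha^2)m^2>A_0^2+\sqrt{A_0^2+B^2}+\frac{2k^2}{1-k^2},\qquad A_0=j-\tfrac12. \tag{19}$$
To see this, note that $|s|\le k$, $|s_{yy}|\le k$ and $s_y^2\le k^2-s^2\le k^2(1-s^2)$. By (10), these bounds give $|\Sigma|\le2k^2/(1-k^2)$. At $E=0$ we have $|W_y|\le\sqrt{A_0^2+B^2}$ and $P=A_0^2-(1-\alpha^2)m^2$. Hence (19) implies $\mu\ge U|_{E=0}>0$.

### 2.4 Bound states

By a bound state we mean a non-zero square integrable solution of (1), with $E$ allowed to be complex. Since $1-k^2\le c^2\le1$, it is equivalent to require $\phi\in L^2(dy)$. By (7) and (18), $\phi$ solves the Scarf II equation
$$\phi_{yy}=\Big[\kappa^2+\frac{D^2-A^2-A+D(2A+1)\sinh y}{\cosh^2y}\Big]\phi \tag{20}$$
with $A=A_E$, $D=B_E$ and $\kappa^2=(1-\alpha^2)(m^2-E^2)$. The next lemma agrees with the known poles of the Scarf II transmission amplitude [15]. We include a proof because arbitrary complex parameters are needed.

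**Lemma 2.** *Let $A,D\in\mathbb C$ and $\operatorname{Re}\kappa\ge0$. Eq. (20) has a non-zero square integrable solution if and only if $\operatorname{Re}\kappa>0$ and*
$$\kappa+n+\tfrac12\in\{\pm(A+\tfrac12),\ \pm iD\} \tag{21}$$
*for an integer $n\ge0$. The solution is unique up to a factor.*

*Proof.* In the variable $z$ the equation is Fuchsian, with singular points $\pm i$ and $\infty$. The exponents $e_+$ at $i$ and $e_-$ at $-i$ satisfy
$$2e_+=\tfrac12\pm(A+\tfrac12-iD),\qquad 2e_-=\tfrac12\pm(A+\tfrac12+iD),$$
with independent signs. At infinity the solutions behave as $z^{\pm\kappa}$, or as $1$ and $\log z$ if $\kappa=0$. This excludes $\operatorname{Re}\kappa=0$.

For $\operatorname{Re}\kappa>0$, a square integrable solution is, at each end of the real axis, a multiple of a branch of the Frobenius solution $z^{-\kappa}(1+O(1/z))$. This proves uniqueness.

The Frobenius solution has a single valued logarithmic derivative in $|z|>1$. Also, $\phi$ is holomorphic in the plane cut along the imaginary axis from $\pm i$ to $\pm i\infty$. Therefore $\phi_z/\phi$ is single valued on $\mathbb C\setminus\{\pm i\}$. It follows that
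$$\phi=(z-i)^{e_+}(z+i)^{e_-}\Pi(z),$$
where $\Pi$ is entire and of polynomial growth. So $\Pi$ is a polynomial, of degree $n$ say. The behaviour at infinity gives $-\kappa=e_++e_-+n$, which is (21).

Conversely, let $\kappa=A-n$ and $W_A=A\tanh y+D\operatorname{sech}y$. The usual shape invariance ladder [3] gives the solution
$$\phi_n(y;A,D)=(W_A-\partial_y)\cdots(W_{A-n+1}-\partial_y)\,\frac{e^{-D\arctan\sinh y}}{\cosh^{A-n}y}. \tag{22}$$
It decays exponentially at both ends. It is non-zero, because the operators multiply the leading term at $+\infty$ by $\prod_{l=1}^n(2\kappa+l)$. The other three possibilities follow because (20) is unchanged when $A+\frac12$ and $iD$ are interchanged, or when both change sign. ∎

**Theorem 3.** *Let $m\ge|j|-\frac12$, which holds in particular under (19). Put $\sigma_\pm=\operatorname{sgn}(j\pm m\alpha)$ and $N_n^\pm=\sigma_\pm j-n-\frac12$. The bound state energies of (17) are exactly*
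$$\boxed{\begin{gathered}E_n^\pm=-\sigma_\pm\alpha N_n^\pm\pm\sqrt{(1-\alpha^2)\big[m^2-(N_n^\pm)^2\big]},\\ n=0,1,2,\dots<|j\pm m\alpha|-\tfrac12.\end{gathered}} \tag{23}$$
*The wave functions are $(1-s^2)^{1/4}\phi_n(y;\kappa+n,\sigma_\pm B_E)$, evaluated at $E=E_n^\pm$. If instead $m<|j|-\frac12$, there are non-real bound state energies.*

*Proof.* By Lemma 2, real energies with $|E|\ge m$ do not occur. Every other complex energy is $E=m\cos w$ for a unique $w$ in the strip $0<\operatorname{Re}w<\pi$. Write $\alpha=\sin\chi$ with $|\chi|<\pi/2$. Then $\kappa=m\cos\chi\sin w$ has positive real part.

Since $k<1$, there is a real $\zeta$ with $\tanh\zeta=\beta/\cos\chi$. With $\sigma=\pm1$, the conditions (21) become
$$m\sin(w-\sigma\chi)=N,\qquad N=\sigma j-n-\tfrac12, \tag{24}$$
or
$$m\sqrt{1-k^2}\,\sin(w-i\sigma\zeta)=i\sigma B-n-\tfrac12. \tag{25}$$
The left side of (25) has positive real part throughout the strip. So (25) has no solution for real $B$.

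In (24), the real part of $w-\sigma\chi$ lies in $(-\pi/2,3\pi/2)$. There is therefore no solution with $N\le-m$. For $N>m$ the solutions are $w=\pi/2+\sigma\chi\pm i\operatorname{arcosh}(N/m)$, and they give non-real energies. Such an $N$ occurs exactly when $m<|j|-\frac12$.

For $-m<N\le m$, put $\eta=\arcsin(N/m)$. The only candidates are
$$w=\sigma\chi+\eta\qquad\text{and}\qquad w=\pi+\sigma\chi-\eta.$$
The first lies in $(0,\pi)$ exactly when $N>-\sigma m\alpha$, and the second exactly when $N>\sigma m\alpha$. These conditions read $n+\frac12<\sigma(j\pm m\alpha)$, and each implies $N>-m$. Evaluating $m\cos w$ gives (23), and (22) gives the wave functions. ∎

No level in (23) needs a further test of admissibility. The spectrum is independent of $\beta$ and $B$, which therefore parametrize isospectral deformations. Table 1 gives an example satisfying (19).

| $n$ | $E_n^+$ | $E_n^-$ |
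|---|---|---|
| 0 | $(8\sqrt6-3)/5$ | $-(6+4\sqrt{21})/5$ |
| 1 | $4$ | none |
| 2 | $(8\sqrt6+3)/5$ | none |
| 3 | $(6+4\sqrt{21})/5$ | none |

**Table 1.** All levels, from (23), for $m=5$, $j=3/2$, $\alpha=3/5$ and $\beta=B=0$.

## 3. Non-Hermitian scalar and vector potentials

We now let the coupling constant $B$ in (17) be complex and keep the other parameters real. The coordinate $x$ remains real, while $V$ and $\mu$ become complex. For large $m$ we have $\operatorname{Re}\mu>0$, so that $S=\sqrt\mu-m$ is again smooth and localized. For the Schrödinger equation, real spectra of complex Scarf II potentials are known both with $\mathcal{PT}$ symmetry [16] and without it [17]. For the KG family there is an exact criterion.

**Theorem 4.** *All bound state energies are real if and only if $m\ge|j|-\frac12$ and one of the following holds:*

*(a) $|\operatorname{Im}B|\le\frac12$;*

*(b) $\beta=0$, $\operatorname{Re}B=0$ and $\frac12<|B|\le\frac12+m\sqrt{1-\alpha^2}$.*

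*In case (a) the energies are exactly (23). In case (b) they are (23) together with*
$$E=\pm\sqrt{m^2-\frac{(|B|-n-\frac12)^2}{1-\alpha^2}},\qquad n=0,1,\dots<|B|-\tfrac12. \tag{26}$$

*Proof.* Lemma 2 still reduces the problem to (24) and (25). Eq. (24) does not contain $B$ and was solved above.

The sine maps the strip $0<\operatorname{Re}w<\pi$ onto the open right half plane, and the preimages of a point are $w_*$ and $\pi-w_*$. Thus (25) is solvable exactly when $n+\frac12<-\sigma\operatorname{Im}B$. This never happens in case (a).

If $|\operatorname{Im}B|>\frac12$, it happens for one sign $\sigma$ and at least for $n=0$. The solutions are $w=i\sigma\zeta+w_*$ and $w=i\sigma\zeta+\pi-w_*$. In the strip, $m\cos w$ is real only for real $w$. Both energies are therefore real exactly when $\zeta=0$ and $w_*$ is real.

This means that $\beta=0$ and that the right side of (25) lies in $(0,m\sqrt{1-\alpha^2}\,]$. For $n=0$ this is condition (b), which then implies the same for every larger admissible $n$. Solving (25) gives (26). ∎

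In case (b), $z$ is odd in $x$, and (17) shows that both potentials are $\mathcal{PT}$ symmetric. In case (a), suppose that $\alpha\operatorname{Re}B+\beta j\ne0$. Then $\operatorname{Re}V$ has opposite signs near the two ends of the line, so there is no $\mathcal{PT}$ symmetry about any point, although the energies are real.

## 4. Self-similar potentials

In the self-similar chains of Shabat and Spiridonov [18], every partner potential has the same profile, with its width and strength changed by fixed factors. For $V=0$ these chains carry over to the KG equation, with $\mu-m^2$ as the Schrödinger potential. The next result answers the closing question of [1] negatively for chains of KG partners with an electric field, even when the width and the two strengths scale independently.

**Theorem 5.** *Let $m>0$, $0<q<1$, $\rho_1>0$ and $0<\rho_2<1$. Let $V$ and $M$ be real analytic on $\mathbb R$, with $V$ bounded. Put $V_n(x)=\rho_1^nV(q^nx)$ and either*
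$$\mu_n(x)=m^2+\rho_2^nM(q^nx)\qquad\text{or}\qquad\mu_n(x)=\big[m+\rho_2^nM(q^nx)\big]^2.$$
*If $(V_{n+1},\mu_{n+1})$ is a partner of $(V_n,\mu_n)$ for every $n\ge0$, then $V$ is constant.*

*Proof.* Suppose that $V$ is not constant. In the $n$th step take $q^nx$ as the coordinate, again called $x$, and rescale $E$ accordingly. With $\varepsilon=\rho_1/q$, the quantities in (4) and (5) become
$$\delta_n=\varepsilon^n\delta,\qquad \hat V_n=\varepsilon^n\hat V,\qquad \hat\mu_n=q^{-2n}\big(m^2+o(1)\big),$$
where $\delta=\rho_1V(qx)-V(x)$ and $2\hat V=\rho_1V(qx)+V(x)$.

The Taylor series at the origin shows that $\hat V'\not\equiv0$. It also shows that $\delta\not\equiv0$, since otherwise $V$ would be a bounded non-constant monomial. Fix $\vartheta$ with $\vartheta'=\delta$, so that $\theta_n=\varepsilon^n\vartheta+\text{const}$.

The functions $\nu_n$ lie in a fixed finite dimensional space. By (6), the $Z_n$ are non-zero elements of a fixed finite dimensional complex space with a real analytic basis $F_1,\dots,F_d$. Moreover, $Z_n$ is a constant multiple of $e^{2i\varepsilon^n\vartheta}\overline{Z_n}$. Hence the Wronskian of
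$$F_1,\dots,F_d,\ e^{\lambda\vartheta}F_1,\dots,e^{\lambda\vartheta}F_d$$
vanishes identically for $\lambda=2i\varepsilon^n$.

Choose a point where $\delta$ and the Wronskian $\Omega$ of the $F_l$ are both non-zero. Near it, let $L$ be the monic operator of order $d$ that annihilates the $F_l$. The larger Wronskian equals $\Omega$ times the Wronskian of the functions
$$L(e^{\lambda\vartheta}F_l)=e^{\lambda\vartheta}\big[(\lambda\delta)^dF_l+\text{lower powers of }\lambda\big].$$
It is thus $e^{d\lambda\vartheta}$ times a polynomial in $\lambda$ with leading term $(\lambda\delta)^{d^2}\Omega^2$. This polynomial has finitely many roots, so $\varepsilon=1$.

Along a subsequence we may now assume $\theta_n\to\vartheta$, after adding a constant to $\vartheta$. On an interval where $\sin\vartheta\cos\vartheta\ne0$, Eqs. (4) and (5) give
$$b_n=\hat\mu_n\cos^2\theta_n-(\hat V-a_n)^2\cot^2\theta_n+O(1).$$
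Divide by $q^{-2n}+a_n^2$ and pass to a further subsequence. In the limit, $C_1m^2\cos^2\vartheta-C_2\cot^2\vartheta$ is constant for some numbers with $C_1+C_2=1$. This is impossible, because $1$, $\cos^2\vartheta$ and $\cot^2\vartheta$ are linearly independent when $\vartheta$ is not constant. ∎

## 5. Conclusion

We have classified the shape invariant KG equations with an electric field, for first order intertwining operators and potentials polynomial in the translated parameter. On the line, the three shapes of [1] are joined by exactly one further family. It exists because the KG equation is quadratic in the energy: the exponents at $z=\pm i$ can be linear in $E$, and shifting them by constants preserves the form of the equation. Its bound states have been found completely, together with the exact condition for a real spectrum at complex coupling.

The classification does not cover higher order intertwiners or non-polynomial dependence on the parameter. Nor does it cover models solved at a frozen energy whose partners are not KG equations. Extending it to the first two situations is a natural next problem.
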